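\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}

\newcommand\RR{{\mathbb R}}
\newcommand\PP{{\mathbb P}}
\newcommand\cD{{\mathcal D}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\lc}{lc}

\title{A count of real tritangent planes to quartic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A generic quartic surface has $3200$ tritangent planes. We study their limits when the surface breaks into two quartics with a double line, and we give conditions for lifting limit planes to real tritangent planes. This produces a real quartic surface with at least $3176$ real tritangent planes. We deduce that, in contrast with Pl\"ucker and Zeuthen's count for quartic curves, every even number from $0$ to $3176$ occurs as the number of real tritangent planes.
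\end{abstract}
\maketitle

\section{Introduction}
\noindent
By the work of Pl\"ucker \cite{Plu} and Zeuthen \cite{Zeu}, the number of real lines among the $28$ bitangents of a smooth real plane quartic is $4$, $8$, $16$ or $28$. Geiger and Panizzut \cite{GP} recovered this list near the tropical limit, using lifting results of Len and Markwig \cite{LM} and of Cueto and Markwig \cite{CM}. One dimension higher, the place of the bitangents is taken by the $3200$ tritangent planes of a generic quartic surface. They were counted by Salmon \cite{Sal}, and they cut out the rational curves of the Yau--Zaslow formula in genus three \cite{YZ,BL}. This paper asks for the list of Pl\"ucker and Zeuthen in this setting.

Kharlamov and R\u{a}sdeaconu \cite{KR1} computed a signed count of real rational curves on real K3 surfaces. It shows that some real quartics have at least $1536$ real tritangent planes, which is the largest number we know of in the literature. They also gave quartics with none \cite{KR2}. Ciliberto and Dedieu \cite{CD} described the limits of the complex tritangent planes in several degenerations. Among neighbouring problems, Blomme, Brugall\'e and Garay \cite{BBG} constructed a plane sextic with $318$ of its $324$ bitangents real, and real tritangent planes of space sextics are studied in \cite{KRSS,CLMR}.

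Non-real planes come in pairs, so there are $1601$ candidates for the number of real tritangent planes. Our main result realizes all of them except the twelve largest.

\begin{theorem}\label{thm:list}
Every even integer $n$ with $0\le n\le 3176$ is the number of real tritangent planes of a generic real quartic surface.
\end{theorem}

We do not decide the values $3178,\dots,3200$. In particular, it remains open whether all tritangent planes can be real. Most of the work goes into the upper end of the range.

\begin{theorem}\label{thm:many}
There is a generic real quartic surface with at least $3176$ real tritangent planes. Its real part is the disjoint union of a sphere and a surface of genus $10$.
\end{theorem}

To prove this theorem, we cut the Newton tetrahedron into two prisms and patchwork two quartics with a double line. This is one of the known type II degenerations of quartic surfaces, see \cite{LO}. On each piece, tangent planes correspond to double roots of a polynomial in one variable. We find real double roots by induction, bringing in singular fibres of a conic bundle from infinity one at a time. This step is modelled on the decoupling of a flavour in Seiberg--Witten theory \cite{SW}.

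As for tropical bitangents \cite{CM}, some limit planes lift to pairs, and a sign decides whether the pair is real. Such signs arise at four points of each double line. At three of them, all signs turn out to be favourable. At the fourth, we remove the sign condition by creating a singular point of type $A_3$, which is smoothed last. No computer calculation is used.

The paper has the following structure. Section~\ref{sec:prelim} treats $A_3$ points and introduces the quartics with a double line. In Section~\ref{sec:limit}, we count real limit planes. We lift them and prove Theorem~\ref{thm:many} in Section~\ref{sec:lifting}. In Section~\ref{sec:deform}, we follow the count through deformation classes of real quartics and prove Theorem~\ref{thm:list}.

\section{Quartic surfaces and their tritangent planes}\label{sec:prelim}
\noindent
We call a smooth quartic surface \emph{generic} if it contains no line and every plane section has total Milnor number at most $3$. This is a dense Zariski open condition. A generic quartic has $3200$ tritangent planes, and each cuts out a curve with exactly three nodes, which are not collinear \cite{Sal,CD}.

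Suppose that a plane section has a node at a smooth point $z$ of a surface. The nearby planes that are tangent near $z$ form a smooth germ of hypersurface in the dual space, which we call a \emph{sheet}. It depends analytically on the surface, and its tangent plane consists of the planes through $z$. So the sheets of three non-collinear nodes meet transversally. In particular, a real plane with a conjugation invariant triple of such nodes survives small real perturbations.

A real singular point is a \emph{split $A_3$ point} if, in suitable real affine coordinates $u,v,w$ of weights $2,2,1$, the surface has the equation
\begin{equation}\label{eq:A3}
(u+\mu w^2)(v+\nu w^2)-kw^4+(\text{terms of weight}>4)=0,\qquad k\ne0.
\end{equation}
These are the $A_3$ points whose tangent cone is a pair of real planes. The line $u=v=0$ is the \emph{axis}.

\begin{definition}
Let $Z$ be a real quartic whose singular points are split $A_3$ points. A \emph{marked plane} is a real plane with a conjugation invariant set of singular points of its section, of one of the following kinds:
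\begin{itemize}
\item[$\triangleright$] three non-collinear nodes;
\item[$\triangleright$] a tacnode with real branches at a singular point of $Z$, and a node off its tangent line;
\item[$\triangleright$] an ordinary triple point with real branches at a singular point of $Z$.
\end{itemize}
Its \emph{multiplicity} is a product over those marked points that are singular on $Z$, with a factor $4$ for a node, $6$ for a tacnode and $12$ for a triple point.
\end{definition}

The next lemma is in the spirit of the Abramovich--Bertram formula \cite{AB}. Its point is that no further sign conditions appear.

\begin{lemma}\label{lem:A3}
Let $Z$ be a real quartic whose singular points are two split $A_3$ points, neither on the axis of the other. Suppose that $Z$ has distinct marked planes of total multiplicity $N$. Then a generic real quartic near $Z$ can be chosen with at least $N$ real tritangent planes. It is obtained by smoothing each singular point to $uv=f(w)$, where $f$ has four real roots.
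\end{lemma}

\begin{proof}
Choose general real numbers $m_1,\dots,m_4$ with sum zero and put $f=\prod(w-m_i)$. At each singular point, take an affine chart whose plane at infinity contains the other axis, and replace $kw^4$ in \eqref{eq:A3} by $k\prod(w-\delta m_i)$, with $\delta>0$ small. The change is divisible by $\delta^2$ and by the square of the equation of the plane at infinity. Hence it does not affect the computations below at the other point.

\emph{Node.} The plane does not contain the axis. Write the nearby planes as $w=\delta c+\rho u+\rho'v$. Rescale $u,v$ by $\delta^2$ and divide the equation by $\delta^4$. At $\delta=0$ the section is $(u+\mu c^2)(v+\nu c^2)=kf(c)$. It is nodal for the four simple roots $c$ of $f$.

\emph{Tacnode.} The plane is $u=\rho v$ with $\rho\neq0$. Write the nearby planes as $u=\rho v+\delta c_1w+\delta^2c_0$, with $\rho$ varying, and rescale according to the weights. At $\delta=0$ the singular points of the section correspond to the multiple roots of
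\[
T^2+4\rho kf,\qquad T=(\mu-\rho\nu)w^2+c_1w+c_0 .
\]
The branches of the tacnode are real, so $\lambda^2-(\mu-\rho\nu)\lambda-\rho k$ has distinct real roots $\lambda_1,\lambda_2$. For each of the six ordered factorizations $f=f_1f_2$ into monic quadratics, the choice $T=\lambda_1f_1+\lambda_2f_2$ gives $T^2+4\rho kf=(\lambda_1f_1-\lambda_2f_2)^2$. For general $m_i$, these are six distinct real values of $(c_0,c_1)$. Each gives two nodes with different $w$-coordinates, which impose independent conditions on $(c_0,c_1)$.

In these two cases, the condition of any other marked point is independent of the rescaled coordinates $c$ or $c_0,c_1$ at $\delta=0$. Since the marked points are not collinear, or the node is off the axis, the three conditions have an invertible Jacobian. The implicit function theorem gives real solutions for small $\delta$, as many as the multiplicity.

\emph{Triple point.} We may assume that the plane is $u=0$. Rescale $v,w$ by $\delta$ and $u$ by $\delta^2$, and divide by $\delta^3$. On a nearby plane, $u$ is an affine function of $(v,w)$, and the section is
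\[
v(u+l_1l_2)+\delta\bigl((u+\mu w^2)\nu w^2-kf(w)+v\cdot(\cdots)\bigr)+O(\delta^2)=0 .
\]
Here $v,l_1,l_2$ are pairwise independent real linear forms in $v,w$, and $l_1l_2=\mu w^2$ for $v=0$. For $i\ne j$, define $u$ by
$u+l_1l_2=(l_1-l_1(0,m_i))(l_2-l_2(0,m_j))$.
At $\delta=0$ the section is a triangle, and its vertices persist as non-degenerate critical points. At each of the two vertices on $v=0$, the critical value is $-\delta kf(w_*)+O(\delta^2)$, where $w_*$ is the nearby root of $u(0,w)+\mu w^2$. Divide these two values by $\delta$. The differentials of the three critical values with respect to $u$ are then non-zero multiples of the evaluations at the vertices, so they are independent. This gives twelve real solutions.

We have found $N$ distinct real planes with triples of nodes, all transversal solutions. They survive a small generic real perturbation. After it, a plane determines its triple of nodes, so the planes are distinct.
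\end{proof}

We now describe the pieces of the degeneration. We use coordinates $X=(X_0,X_1)$ and $Y=(Y_0,Y_1)$ on $\PP^3$, and we write forms in $X$ as polynomials in $x=X_0/X_1$. The leading coefficient of a polynomial is denoted by $\lc$. Let $\Phi(X,Y)$ be the symmetric form of bidegree $(2,2)$ given by
\[
\Phi(x,y)=(xy-2x-2y-1)^2-12xy=\alpha y^2+2\beta y+\gamma,
\]
\[
\alpha=(x-2)^2,\quad \beta=-(2x^2+3x-2),\quad\gamma=(2x+1)^2,\quad a:=\beta^2-\alpha\gamma=24(x^3-x).
\]
The letter $e$ always stands for one of the roots $-1,0,1$ of $a$. We have $\Phi(e,y)=h_e(y)^2$ with
\[
h_e(y)=(2-e)(y-r_e),\qquad r_{-1}=-\tfrac13,\quad r_0=-\tfrac12,\quad r_1=3 .
\]
Note that $h_{e'}(e)=-h_e(e')$ for $e'\ne e$.

Given real numbers $3<p_1<\dots<p_5$, put $D=\prod(1-x/p_i)$. Since $r_e$ is not an affine function of $e$, there are a constant $U$ and a polynomial $V$ of degree at most one with
\begin{equation}\label{eq:UV}
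(2-e)\bigl(Ur_e+V(e)\bigr)=\sqrt{D(e)}\qquad\text{for all }e .
\end{equation}
Then $W=(D-\alpha V^2+2\beta UV-\gamma U^2)/a$ is a quadratic polynomial, and $W_2:=\lc W$ is negative. Regard $U,V$ as cubic forms and $W$ as a quartic form. Let $S$ be the surface
\[
\Phi(X,Y)+G_1(X,Y)+G_0(X)=0,\qquad G_1=2(UY_0+VY_1),\quad G_0=W .
\]
It has the double line $X=0$. For fixed $x$ the equation is a conic with determinant $-D(x)$. Over each $p_i$ this conic is a pair of real lines, because $a(p_i)>0$.

Let $A$ be the point $X=(1,0)$, $Y=0$. In the coordinates $X=(1,z)$, $v=Y_0-2Y_1$, $w=Y_1$, where $z,v,w$ have weights $2,2,1$, the equation of $S$ is
\begin{equation}\label{eq:atA}
v^2+W_2z^2-24zw^2+(\text{terms of weight}>4)=0 .
\end{equation}
So $A$ is a split $A_3$ point, and its axis is the fibre over $x=\infty$. Along the axis the $z$-derivative of the equation is $-24w^2$. As the roots of $D$ are simple, $S$ is smooth away from $A$ and the double line.

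A plane that does not contain the double line meets it in a point $Y=(\eta,1)$. We write it as $H(\eta,\ell)\colon Y_0=\eta Y_1+\ell(X)$, with $\ell$ linear. With $t=Y_1$, its section is
\[
g_\eta t^2+2bt+c=0,\qquad g_\eta=\Phi(x,\eta),\quad b=(\alpha\eta+\beta)\ell+U\eta+V,\quad c=\alpha\ell^2+2U\ell+W .
\]
Put $R=b^2-g_\eta c$ and $P=a\ell+(\alpha\eta+\beta)V-(\beta\eta+\gamma)U$. Expanding gives
\begin{equation}\label{eq:key}
P^2-g_\eta D=aR,\qquad P(e)=h_e(\eta)\sqrt{D(e)},\qquad P=(\alpha\eta+\beta)b-g_\eta U .
\end{equation}
For $\eta=\infty$ we take the plane $Y_1=-\ell(X)$ and put $t=Y_0$, $g_\infty=\alpha$, $P=a\ell+\alpha V-\beta U$ and $h_e(\infty)=2-e$. We define $b,c,R$ from the section as before. The first two identities still hold, and $P(2)=12\,b(2)$.

Thus, for fixed $\eta$, planes correspond bijectively to polynomials $P$ of degree at most four with prescribed values at $-1,0,1$. A double root of $R$ at which $P\neq0$ gives a node of the section at a smooth point of $S$. The plane contains $A$ if and only if $\deg P\le3$. In that case it contains the axis if $\eta=2$, and otherwise the section has a node at $A$.

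\section{Real limit planes}\label{sec:limit}
\noindent
In this section we count real planes with two tangencies to $S$, in terms of the polynomials $P$.

\begin{definition}
A \emph{datum} of degree $N$ is a pair $(\Delta,\pi)$, where $\Delta$ is a real polynomial of degree $N$ and the $\pi_e$ are non-zero real numbers with $\pi_e^2=\Delta(e)$. For $n\in\{2,3,4\}$, an \emph{$n$-solution} is a real polynomial $P$ of degree exactly $n$ with $P(e)=\pi_e$, together with $n-2$ marked real roots of $R=(P^2-\Delta)/a$. These must have multiplicity exactly two and must not be roots of $P$. \emph{Adding the root $p$} replaces $\Delta$ by $(1-x/p)\Delta$ and $\pi_e$ by $\pi_e\sqrt{1-e/p}$.
\end{definition}

The variation $a\ell$ of $P$ changes $R$ by $2P\ell$ to first order. Hence the marked roots impose independent conditions, and solutions persist under small changes of the datum, such as adding a large root. We use the same argument after each rescaling below.

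\begin{lemma}\label{lem:far}
Let $P$ be an $n$-solution of a datum of degree $N$.
\begin{enumerate}
\item[(a)] Let $n\le3$. Suppose that $N<2n$, or that $N=2n$ and $\lc\Delta<(\lc P)^2$. Adding a large root creates one $(n+1)$-solution in the first case and two in the second.
\item[(b)] Let $n=2$, $N=5$ and $\lc\Delta<0$. After adding a large root there are two real cubics $P_\pm$ with the prescribed values for which $\deg R=2$ and $\lc R>0$. Adding a second, much larger root creates four $3$-solutions.
\end{enumerate}
The new solutions are arbitrarily close to $P$. They have one arbitrarily large marked root, and any other marked root is close to that of $P$.
\end{lemma}

\begin{proof}
(a) We look for a solution $(1-kx/p)P_1$, where $P_1$ has degree $n$ and is close to $P$. For bounded $k$ and large $p$, the values at $e$ and the persistence of the old marked root determine $P_1$ as an analytic function of $(k,1/p)$. With $x=p\xi$, we need a double root of
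\[
(1-k\xi)^2-\theta\,(1-\xi),\qquad\theta=\Delta(p\xi)/P_1(p\xi)^2 .
\]
If $N=2n$, then $\theta$ tends to a constant $\theta_0<1$ with $\theta_0\ne0$. The discriminant is $\theta_0(4k^2-4k+\theta_0)$. It has two simple real roots $k\ne0,1$, and the double root satisfies $\xi\ne0$ and $k\xi\neq1$.

If $j=2n-N>0$, put $\xi=1+p^{-j}\zeta$ and $k=1+p^{-j}\kappa$. Then $p^j\theta$ tends to a constant $\theta_0\ne0$, and $p^{2j}$ times our expression tends to $(\zeta+\kappa)^2+\theta_0\zeta$. This has a double root for $\kappa=\zeta=-\theta_0/4$.

(b) Let $\Delta_1$ be the polynomial after the first step. Its leading coefficient $d$ is small and positive. Let $P_\pm$ be the cubics with the prescribed values and leading coefficients $\pm\sqrt d$. They are close to $P$, so the coefficient $\rho$ of $x^5$ in $P_\pm^2-\Delta_1$ is close to $-\lc\Delta>0$.

Now add the root $p$. Take $\tilde P=P_\pm+\kappa p^{-1/2}a$, corrected by a quadratic of size $O(1/p)$ so that it has the new values. With $x=\sqrt p\,\xi$,
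\[
p^{-5/2}\bigl(\tilde P^2-(1-x/p)\Delta_1\bigr)\longrightarrow\xi^5\bigl(\rho\pm48\kappa\sqrt d\,\xi+d\,\xi^2\bigr).
\]
There is a non-zero double root for $\kappa=\pm\sqrt\rho/24$.
\end{proof}

Start from a datum of degree $1$, $2$ or $3$ that has a $2$-solution, and add roots, each much larger than the previous one. The inequality in (a) holds in degrees $4$ and $6$, since $\lc\Delta$ is then small. Table~\ref{tab:steps} shows the solutions that we obtain. Passing from degree $1$ to degree $2$ also creates one $3$-solution. A strict inequality on the value of $P$ or $R$ at a fixed point is inherited by all new solutions.

\begin{table}[h]
\begin{tabular}{c|cccccc}
degree & $2$&$3$&$4$&$5$&$6$&$7$\\ \hline
$3$-solutions&$i$&$i+1$&$i+2$&$i+4$&$i+4$&$i+8$\\
$4$-solutions&$j$&$j+i$&$j+2i+1$&$j+3i+3$&$j+4i+7$&$j+6i+15$
\end{tabular}
\medskip
\caption{Solutions provided by Lemma~\ref{lem:far}.}\label{tab:steps}
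\end{table}

We write $\cD_\eta$ for the datum $\bigl(g_\eta D,\,h_e(\eta)\sqrt{D(e)}\bigr)$ from \eqref{eq:key}. All numbers of solutions below are lower bounds.

\begin{prop}\label{prop:count}
Choose $p_1,\dots,p_5,p_1',\dots,p_5'$ in this order, each sufficiently large. Then the following statements hold, and so do those obtained by exchanging the $p_i$ with the $p_i'$.
\begin{enumerate}
\item Each $\cD_e$ has ten $3$-solutions and thirty $4$-solutions with $P(r_e)h_e(e)>0$.
\item $\cD_\infty$ has ten $3$-solutions and thirty-two $4$-solutions with $P(2)\ne0$.
\item The datum $(D,\sqrt{D(e)})$ has a $2$-solution and eight $3$-solutions with $P(2)^2>D(2)$.
\item Each $\cD_{p_i'}$ has twelve $3$-solutions and forty-eight $4$-solutions.
\item $\cD_2$ has eight $3$-solutions with $\deg R=3$. There are also two real cubics with the prescribed values, $\deg R=2$ and $\lc R>0$.
\item Let $\eta$ be one of the two real numbers with $g_\eta(p_i)=0$. Divide the entries of $\cD_\eta$ by $(1-x/p_i)^2$ and $1-e/p_i$. The resulting datum has a $2$-solution and eight $3$-solutions with $R(p_i)\ne0$.
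\end{enumerate}
\end{prop}

\begin{proof}
We find solutions of small degree and apply Table~\ref{tab:steps}.

(1) Begin with $D=1$ and write $h=h_e(x)$. Then $\Delta=h^2$. We need $P=h$ at $e$, and $P=-h$ at the other two roots $e',e''$. It suffices to find a $2$-solution, two $3$-solutions and three $4$-solutions with the stated sign.

The function $h/(x-e)$ takes distinct positive values at $e',e''$. So there are, up to sign, two real polynomials $q$ of degree one with $q^2=2h/(x-e)$ at these points. We have $q(r_e)\neq0$, since otherwise $(x-e)h$ would take equal values at $e',e''$, which means $r_e=-2e$. Thus $P=h-(x-e)q^2$ is a $3$-solution, marked at the root of $q$. The value $P(r_e)$ has the sign of $e-r_e$, which is that of $h(e)$.

Next put $\tilde a=(x-e')(x-e'')$, $k=2h(e)/\tilde a(e)$, $\omega=2h/(k\tilde a)$ and
\[
P=-h+k\tilde aq^2,\quad q=1+m(x-e),\qquad\text{so that}\quad R=\frac{k^2}{24}\,q^2C,\quad C=\frac{\tilde a\,(q^2-\omega)}{x-e}.
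\]
Since $\tilde a(r_e)/\tilde a(e)>0$, the sign condition holds whenever $q(r_e)\ne0$. For $m=0$ we get the $2$-solution, and $C$ is linear. Otherwise $C$ is a cubic. It has a double root where one of the functions $m_\pm=(\pm\sqrt\omega-1)/(x-e)$ has a local extremum with value $m$. Note that $m_+$ is analytic at $e$. The behaviour at the endpoints forces an interior extremum in each of the following cases.
\[
\begin{array}{c|c|lll}
e&\omega&&&\\ \hline
-1&(3x+1)/(x-x^2)&m_-\text{ on }(0,1)&m_+\text{ on }(0,1)&m_+\text{ on }(-\infty,-\frac13)\\
0&(2x+1)/(1-x^2)&m_-\text{ on }(0,1)&m_+\text{ on }(-\frac12,1)&m_+\text{ on }(-\infty,-1)\\
1&(3-x)/(x+x^2)&m_-\text{ on }(0,1)&m_+\text{ on }(0,3)&m_+\text{ on }(-\infty,-1)
\end{array}
\]
Indeed, on $(0,1)$ the function has the same infinite limit at both ends. On the unbounded intervals it tends to $0$ from above at $-\infty$ and takes negative values. On the remaining two, its derivative tends to $-\infty$ at $r_e$, while the function tends to $+\infty$ at $1$, respectively to $-\infty$ at $0$.

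A cubic has at most one double root, so we get three different values $m\ne0$. Suppose that $q(r_e)=0$ for one of them. Then $q=h/h(e)$, and the double root of $C$, which differs from $r_e$, is a multiple root of $\tilde ah-\tilde a(e)h(e)$. But this polynomial is
\[
(x+1)(3x^2-5x+4),\qquad x(2x^2+x-2)\qquad\text{or}\qquad(x-1)(x^2-x-4).
\]
Hence $q(r_e)\ne0$. Marking the root of $q$ and the double root of $C$ gives three $4$-solutions.

(2) From now on $h=2-x$. For $D=1$ the datum is $(h^2,h(e))$. The function $-2h/a$ has three simple real critical points, the roots of $x^3-3x^2+1$. Its critical values $\ell$ give three $3$-solutions $h+\ell a$ with $P(2)\neq0$.

Up to sign there are four quadratics $q$ with values $\pm\sqrt6,\pm2,\pm\sqrt2$ at $-1,0,1$. Each has two distinct real roots; if the three signs agree, this follows from $\sqrt6+\sqrt2<4$. Moreover $q(2)=q(-1)-3q(0)+3q(1)\ne0$. So $P=q^2-h$ is a $4$-solution with $P(2)\ne0$, marked at the roots of $q$.

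After adding $p=p_1$ we have three $3$-solutions and seven $4$-solutions. There is also the $2$-solution
$h-xh/(2p)-(2x^2-x)/(8p^2)+O(p^{-3})$,
which does not vanish at $2$. We continue from degree $3$ in Table~\ref{tab:steps}.

(3) For $D=1$ there are two $3$-solutions $1-2a/a(\pm1/\sqrt3)$, with $P(2)=1\pm18\sqrt3$. After adding $p=p_1$ we also have the $2$-solution
\[
P_2=1-\frac x{2p}-\frac{x^2}{8p^2}-\frac{x}{16p^3}+O(p^{-4}).
\]
For $P=P_2+\kappa(x^3-x)/p^3$ and $x=p\xi$, the polynomial $P^2-\Delta$ tends to $(1-\xi/2-\xi^2/8+\kappa\xi^3)^2-1+\xi$. For $\kappa=-1/216$ this equals $\kappa^2\xi^3(\xi+15)^2(\xi+24)$, which yields a third $3$-solution. Both for $\kappa=0$ and for this solution,
\[
P(2)-\sqrt{\Delta(2)}=6(\kappa+\tfrac1{16})p^{-3}+O(p^{-4})>0 .
\]
Four more steps give eight $3$-solutions.

(4) Let $D$ be fixed and let $\eta\to\infty$. After dividing its entries by $\eta^2$ and $\eta$, the datum $\cD_\eta$ tends to $\cD_\infty$. So the solutions from (2) persist. Let $\tilde P$ be an $n$-solution as in (3). Perturb $h\tilde P$ so that its value at $2$ is $k/\sqrt\eta$, keeping a double root near its marked root if it has one. With $x=2-t/\sqrt\eta$,
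\[
\eta\,(P^2-\Delta)\longrightarrow(\tilde P(2)t+k)^2-D(2)(t^2-24).
\]
This has a double root for $k^2=24(\tilde P(2)^2-D(2))$, so we get two $(n+1)$-solutions. For $\eta=p_i'$ the totals are $10+2$ and $32+16$.

In the exchanged statement, the large number $\eta=p_i$ is chosen before the roots are added. For $D=1$, the argument just given provides three $3$-solutions and $4+4$ $4$-solutions. The $2$-solution is $h+(1-2x-2x^2)/\eta$. Subtract $(k_1+k_2x/\eta)(x^3-x)/\eta^2$ from it and put $x=\eta\xi$. Then
\[
\eta^{-2}(P^2-\Delta)\longrightarrow\xi^3\,T\,(2+\xi T),\qquad T=2+k_1\xi+k_2\xi^2 .
\]
For $T=2+\xi/2$ there is a double root at $-2$. For $T=2(1+4\xi/27)^2$ there are double roots at $-27/4$ and $-9/4$. So we can apply Table~\ref{tab:steps} with $i=4$ and $j=9$.

(5) For $D=1$ we have $\Delta=25-24x$ and $\pi=(7,5,-1)$. The $2$-solution is $P_2=5-4x-2x^2$. Substitute $\Delta=s^2$. Then
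\[
\frac{s-P_2}{a}=\text{const}\cdot\frac{s+11}{(s+7)(s+5)(s-1)} .
\]
This function has a simple critical point in each of $(-\infty,-11)$, $(-7,-5)$ and $(-5,1)$. None of them is $0$, since $P_2$ and $a$ are even in $s$. The critical values $\ell$ give three $3$-solutions $P_2+\ell a$. Five steps lead to eight $3$-solutions, and $\deg R=3$ because $\lc\Delta$ is small. Lemma~\ref{lem:far}(b) gives the two cubics.

(6) As $p_i\to\infty$, we have $\eta\to2$ and $g_\eta/(1-x/p_i)\to25-24x$. So we start as in (5) and add $p_1,\dots,p_{i-1}$. The choice of $p_i$ is then a small perturbation that keeps the degree of the datum. It also keeps the degree of $P^2-\Delta$ for each solution, because the leading terms do not cancel. Thus the roots of $R$ stay bounded, and $R(p_i)\ne0$ for large $p_i$. Finally we add $p_{i+1},\dots,p_5$ and reach degree $5$.
\end{proof}

One more family comes from sections that split into two conics.

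\begin{lemma}\label{lem:conics}
For $(p_1,\dots,p_5)$ outside a hypersurface, there are $16$ real planes $H(\eta,\ell)$ whose sections have three non-collinear nodes, one at $A$ and two at smooth points of $S$.
\end{lemma}

\begin{proof}
Consider the polynomials $P$ of degree at most three with $P(e)=(2-e)(\eta_0-r_e\eta_1)\sqrt{D(e)}$ for some $(\eta_0,\eta_1)\in\RR^2$. They form a space of dimension three. So for any signs $\sigma_i$, the five equations
\[
P(p_i)=\sigma_i\sqrt{a(p_i)}\,Q(p_i),\qquad\deg Q\le2,
\]
have a non-zero real solution $(P,Q)$. Then $P^2-aQ^2=gD$ with $\deg g\le2$, and $g\ne0$ because $a$ is not a square. Comparing the values at $-1,0,1$ shows that, after scaling, $g=g_\eta$ with $\eta=\eta_0/\eta_1$. We obtain a real plane through $A$ with $R=Q^2$.

The triple $(\eta,P,Q)$, with $(P,Q)$ taken up to scale, determines $D$. For fixed $\eta$, the equation $P^2-aQ^2=g_\eta D$ confines $(P,Q)$ to finitely many linear spaces of dimension five. Indeed, each simple root of $g_\eta$ imposes one linear condition and a double root imposes two. For $\eta=2$ there is one root, and also $\deg Q\le1$. If $\eta\notin\{-1,0,1,2,\infty\}$, then $g_\eta$ has two simple roots, $Q$ is arbitrary, and $P$ can be changed by multiples of $g_\eta$.

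It follows that, outside a set of $(p_i)$ of dimension at most four, we have $\eta\ne2$ and $Q$ has two distinct roots at which $P\ne0$. These give two nodes besides $A$. Moreover $Q(p_i)\ne0$, so the plane determines $\sigma$ up to a global sign. This gives $16$ planes.

If the three nodes are collinear, then $S$ contains a line $Y=X_1Y^0$ with $Y^0$ constant. Translating $Y$ by $X_1Y^0$ does not change the determinant of the conics. It shows that $D=\alpha\tilde V^2-2\beta\tilde U\tilde V+\gamma\tilde U^2$ with $\tilde U,\tilde V$ of degree at most two. As $\deg D=5$, the coefficient of $x^2$ in $\tilde V+2\tilde U$ vanishes. Up to scale, such $D$ depend on at most four parameters.
\end{proof}

The conclusions of Proposition~\ref{prop:count} are open conditions. We may therefore assume that Lemma~\ref{lem:conics} applies to both $(p_i)$ and $(p_i')$.

\section{Real lifting conditions of limit planes}\label{sec:lifting}
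\noindent
Let $S$ and $S'$ be the surfaces given by $(p_i)$ and $(p_i')$. Primes refer to $S'$. For small $\eps>0$, let $Z_\eps$ be the quartic
\begin{equation}\label{eq:glue}
G_0(X)+G_1(X,Y)+\Phi(X,Y)+\eps\,G_1'(Y,X)+\eps^2G_0'(Y)=0 .
\end{equation}
It tends to $S$. The substitution $(X,Y)\mapsto(\eps Y,X)$, followed by division by $\eps^2$, exchanges the primed and unprimed forms. In these \emph{second coordinates}, $Z_\eps$ tends to $S'$.

By \eqref{eq:atA}, the Tjurina algebra of $S$ at $A$ has the basis $1,w,z$. These functions come from variations of $G_0$ and $G_1$, which therefore deform $A$ versally. The same holds for $S'$. At $\eps=0$, each of the two limits is independent of the forms that define the other. By the implicit function theorem, we can change the four forms by real analytic terms of order $\eps$ so that $Z_\eps$ keeps both split $A_3$ points. We do so, and call these points $A_\eps$ and $B_\eps$.

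\begin{lemma}\label{lem:lift}
Near a real plane $H(\eta,\ell)$, the surface $Z_\eps$ has the following real sheets. Each tends in the $C^1$ sense to the set of planes through the point $\eta$ of the double line, and its nodes tend to that point.
\begin{enumerate}
\item[(a)] If $\eta=p_i'$, there is one sheet.
\item[(b)] If $\eta=e$ and $P(r_e)h_e(e)>0$, there are two sheets.
\item[(c)] If $\eta=\infty$ and $P(2)\ne0$, there is one sheet. In addition, the nearby planes through $B_\eps$ have a node at $B_\eps$.
\end{enumerate}
The point $B_\eps$ tends to $\eta=\infty$. Its axis tends to the common line of the planes $H(\infty,\ell)$ with $P(2)=0$.
\end{lemma}

\begin{proof}
(a) Put $Y_1=1$ and $X=\eps X'$, and divide by $\eps^2$. The section tends to the conic of $S'$ over $\eta$. The critical value of its equation is $D'(\eta)/a(\eta)$, where $D'=\prod(1-x/p_i')$. This has a simple zero at $p_i'$.

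(b) For $e=-1,0,1$, the number $k=\alpha(r_e)e+\beta(r_e)$ equals $-\frac83,\,3,\,-24$, while $h_e(e)$ equals $-2,\,1,\,-2$. So the hypothesis and \eqref{eq:key} give $b(r_e)>0$. By \eqref{eq:UV}, also $G_1'(e,r_e)>0$. Put
\[
\eps=\sigma^4,\qquad Y_1=1,\qquad X=(r_e\sigma^2w+\sigma^3v,\ \sigma^2w),\qquad\eta=e+\sigma^2\theta,
\]
and divide by $\sigma^6$. At $\sigma=0$ the section is
\[
(2-e)^2v^2+w\bigl(2b(r_e)w^2+2k\theta w+G_1'(e,r_e)\bigr)=0 .
\]
It acquires a node, transversally in $\theta$, at the two real solutions of $k^2\theta^2=2b(r_e)G_1'(e,r_e)$.

(c) Put $Y=(1,z)$ and $X=\eps(v+2w,w)$, and divide by $\eps^2$. We get equation \eqref{eq:atA} for $S'$, up to $O(\eps)$. After an affine change of $(z,v,w)$ of size $O(\eps)$, the point $B_\eps$ is the origin and its axis is the $w$-axis. There are then no terms of weight less than four. The plane $Y_1=\tau Y_0-\ell(X)$ becomes
\[
z=z_0+\eps\kappa w+O(\eps)v,\qquad z_0=\tau+O(\eps),\quad\kappa=\kappa_0-\ell(2)+O(\eps),
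\]
for a constant $\kappa_0$. In the original coordinates, the axis tends to the common line of the planes $H(\infty,\ell)$ with $\ell(2)=\kappa_0$, which lies over $x=2$. The axis meets $Z_\eps$ with multiplicity at least four at $B_\eps$. So its limit meets $S$ with multiplicity at least four at $\eta=\infty$. This says $b(2)=0$, that is, $P(2)=0$, and proves the last assertion of the lemma.

If $P(2)\ne0$, then $\kappa$ has a non-zero limit. So the nearby planes do not contain the axis, and those through $B_\eps$ have a node there. Rescale $w$ by $\eps$ and $v,z,z_0$ by $\eps^2$. At $\eps=0$ the section is
\[
v^2+(z_0+\kappa w)\bigl(W_2'(z_0+\kappa w)-24w^2\bigr)=0 .
\]
For $z_0=-W_2'\kappa^2/96$ it acquires a node at $w=W_2'\kappa/48\neq0$, transversally in $z_0$.

In all three cases the equations are analytic in $\ell$ and in $\eps$ or $\sigma$. This gives the $C^1$ convergence.
\end{proof}

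\begin{lemma}\label{lem:top}
For small $\eps>0$, the only singular points of $Z_\eps$ are $A_\eps$ and $B_\eps$. After they are smoothed as in Lemma~\ref{lem:A3}, the real part is the disjoint union of a sphere and a surface of genus $10$.
\end{lemma}

\begin{proof}
Blow up the double lines. The proper transforms $\tilde S$ and $\tilde S'$ both contain the smooth curve $E=\{\Phi=0\}\subset\PP^1\times\PP^1$. With $y=Y_0/Y_1$, $s=X_1/Y_1$ and $ss'=\eps$, equation \eqref{eq:glue} reads $\Phi+sG_1+s^2G_0+s'G_1'+s'^2G_0'=0$. So $Z_\eps$ is a smoothing of $\tilde S\cup_E\tilde S'$, given locally along $E$ by $ss'=\eps$. This proves the first claim. The real part of $Z_\eps$ arises by cutting $\tilde S(\RR)$ and $\tilde S'(\RR)$ along $E(\RR)$ and gluing the sides with $ss'>0$.

Each of $\tilde S(\RR)$ and $\tilde S'(\RR)$ has Euler characteristic $-5$, coming from the five pairs of lines. Each smoothing replaces a cone by a surface of Euler characteristic $-2$. The total is $-16$.

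Over $-1\le x\le 0$, the curve $E(\RR)$ has an oval, on which $-1\le y\le0$. For $-1<x<0$, the conic of $S$ is a hyperbola in the $Y$-plane. Its equation is positive at the centre and $\alpha>0$, so one branch has $Y_1\to+\infty$ at both ends. For $x=-1,0$ the conic is a parabola, which opens towards $Y_1\to-\infty$ by \eqref{eq:UV}. Hence these branches sweep out a disc, bounded by the oval, on the side $s>0$. There is such a disc in $\tilde S'$ as well, and the two glue to a sphere.

The real part is orientable, and its total Betti number is $4b_0+16$. This is at most $24$ by the Smith inequality. So there is exactly one more component, and it has genus $10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
We show that the planes in Table~\ref{tab:count} deform to marked planes of $Z_\eps$ with the stated total multiplicities. The factor $4$ inside each bracket belongs to planes with a node at $A$.

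\begin{table}[h]
\begin{tabular}{l|l|r}
limit planes&source&total multiplicity\\ \hline
$\eta=-1,0,1$&Proposition~\ref{prop:count}(1)&$3\cdot2\cdot(30+4\cdot10)=420$\\
$\eta=\infty$, $P(2)\neq0$&Proposition~\ref{prop:count}(2)&$5\cdot(32+4\cdot10)=360$\\
$\eta=\infty$, $P(2)=0$&Proposition~\ref{prop:count}(3)&$6\cdot(8+4\cdot1)=72$\\
$\eta=p_i'$&Proposition~\ref{prop:count}(4)&$5\cdot(48+4\cdot12)=480$\\
containing the axis of $A$&Proposition~\ref{prop:count}(5)&$6\cdot8+12\cdot2=72$\\
containing a line over $p_i$&Proposition~\ref{prop:count}(6)&$10\cdot(8+4\cdot1)=120$\\
pairs of conics&Lemma~\ref{lem:conics}&$4\cdot16=64$\\ \hline
&&$1588$
\end{tabular}
\medskip
\caption{Real limit planes on $S$.}\label{tab:count}
\end{table}

\emph{Cases (1), (2) and (4).} A $4$-solution gives two nodes at smooth points of $S$. A $3$-solution gives one such node and a node at $A$. The two nodes have different $x$-coordinates, so they are not collinear with the point $\eta$. Their conditions thus meet each sheet of Lemma~\ref{lem:lift} transversally. In case (2) they also meet the set of planes through $B_\eps$ transversally, which explains the factor $5=1+4$.

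\emph{Case (3).} For a solution $\tilde P$, take the plane with $\eta=\infty$ and $P=(2-x)\tilde P$. Then $R=(2-x)^2\tilde R$ with $\tilde R(2)>0$, and $b=(2-x)\tilde b$. In the coordinates $v=2X_1-X_0$ and $w=X_1$ at the point $\eta=\infty$, the section has initial part $v^2+2\tilde b(2)vw^2+c(2)w^4$. Its discriminant is a positive multiple of $\tilde R(2)$, so this is a tacnode with real branches.

The section also has a node off the line $x=2$, either at the marked root or at $A$. The condition of this node meets the pencil of planes through the axis of $B_\eps$ transversally. The resulting section of $Z_\eps$ has no terms of weight less than four at $B_\eps$. By continuity, it has a tacnode with real branches there.

\emph{Case (5).} Here $\ell$ is constant, $g_2=25-24x$ and $\deg b\le1$. The coefficient of $x^3$ in $R$ is $24(\ell^2+W_2)$. If it is non-zero, then \eqref{eq:atA} shows that the section has the tacnode $z((\ell^2+W_2)z-24w^2)$ at $A$, with real branches. We argue as in case (3).

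If it is zero, then $\deg c\le1$. The section has the cubic part $z(-24w^2+2b_1zw+c_1z^2)$ at $A$, where $b_1$ and $c_1$ are the coefficients of $x$ in $b$ and $c$. Since $b_1^2+24c_1=\lc R>0$, this is an ordinary triple point with real branches. These two planes form the tangent cone at $A$, and they deform to those at $A_\eps$.

\emph{Case (6).} For a solution $\tilde P$, take $P=(1-x/p_i)\tilde P$. Then $g_\eta$ has a simple root at $p_i$, and $R$ has a root of multiplicity exactly two there. So $b$ and $c$ vanish at $p_i$. The section is a line together with a cubic that crosses it in two distinct points off the double line. These are two nodes. The third is at the marked root or at $A$, and it is off the line. Three non-collinear nodes persist on $Z_\eps$. The same applies to the planes of Lemma~\ref{lem:conics}.

All these marked planes are distinct, since they differ in their limit, in the limits of their marked points, or in the sheet used. Their limits do not contain the line $X=0$. Working in the second coordinates gives another family of total multiplicity $1588$. In the original coordinates its members tend to planes that do contain $X=0$, so the two families are disjoint.

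The axis of $A$ meets the double line at $\eta=2$, whereas $B_\eps$ tends to $\eta=\infty$. So $B_\eps$ is not on the axis of $A_\eps$, and by symmetry $A_\eps$ is not on the axis of $B_\eps$. Lemma~\ref{lem:A3} gives at least $3176$ real tritangent planes, and Lemma~\ref{lem:top} gives the topology.
\end{proof}

\begin{rem}
The $24$ missing planes are lost at a single place. In the proof of Proposition~\ref{prop:count}(1), the discriminant of $C$ has five non-zero roots $m$, and only three of them are real. This costs two limit planes, each with two lifts, at three points of two double lines.
\end{rem}

\section{Deformation classes of real quartic surfaces}\label{sec:deform}
\noindent
A \emph{deformation class} is a connected component of the space of smooth real quartics, taken up to real projective transformations. We show that the counts in one class form an interval, and then cover the range of Theorem~\ref{thm:list} by two classes.

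\begin{lemma}\label{lem:interval}
If two generic quartics in one deformation class have $n_1$ and $n_2$ real tritangent planes, then every even number between $n_1$ and $n_2$ occurs in this class.
\end{lemma}

\begin{proof}
Join the two surfaces by a path that crosses the hypersurface of non-generic quartics transversally at general points. It suffices to show that the count changes by at most two at such a point $F$.

Plane quartics that are non-reduced or have total Milnor number at least five have codimension at least five. So we may assume that $F$ has no such section. A limit $H$ of tritangent planes then cuts out a curve of type $3A_1$, $4A_1$, $A_1+A_3$, $D_4$ or $2A_1+A_2$. Moving $H$ changes the equation of this curve by $\ell\,\partial F$ to first order. Here $\ell$ is a linear form, and the transversal derivative $\partial F$ is a unit at the singular points.

In the first four cases, the closure of the set of pairs (surface, tritangent plane) consists locally of smooth branches. Their tangent spaces are defined by vanishing on a scheme of length three \cite{DH}. This scheme consists of three of the nodes, or of the node and the tangent vector of the tacnode, or it is the first neighbourhood of the triple point. If it lies on a line, then the line is a component and persists along the branch, which therefore contains no generic surface. Otherwise, the linear forms restrict isomorphically to the scheme, and the branch projects locally isomorphically to the space of quartics. Such branches do not change the count.

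In the last case the section is irreducible. There is one branch, the injective image of a smooth germ. It is finite over the space of quartics, because a K3 surface is not covered by rational curves. It is unramified off the wall, so over a transversal disc it has the form $t\mapsto t^k$. Hence it changes the count by at most two.

It remains to see that a general $F$ on the wall has at most one section of this type. Suppose that $H\ne H'$ are two, with Tjurina schemes $T$ and $T'$ of length four. Both sections deform equisingularly along the wall. So the linear form $\varphi$ on quartics that defines the tangent space of the wall factors through both $T$ and $T'$, and as a form on $T$ it kills all $\ell\,\partial F$. Since $T'\subset H'$, it kills the product of the equation of $H'$ with any cubic. Cubics restrict onto $T$, so $\varphi$ factors through $T\cap H'$. This scheme lies on a line and has length at most two by B\'ezout's theorem. The functions $\ell\,\partial F$ restrict onto it, so $\varphi=0$, a contradiction.
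\end{proof}

We use two known results.
\begin{itemize}
\item[$\triangleright$] (Nikulin \cite[\S3.10]{Nik}) The deformation class of a smooth real quartic is determined by its lattice $H^2$, together with the action of conjugation and the hyperplane class.
\item[$\triangleright$] (Bryan and Leung \cite{BL}, see also \cite{Chen}) Let $K$ be a general elliptic K3 surface with a section $\Sigma$ and nodal fibres $F_1,\dots,F_{24}$, and let $L=\Sigma+3F_1$. When a generic quartic degenerates to $(K,L)$, its rational plane sections tend to divisors $\Sigma+\sum n_iF_i$ with $\sum n_i=3$. The number tending to a given divisor is the product of the partition numbers of the $n_i$.
\end{itemize}

Suppose that $K$ and $\Sigma$ are real, and that $r$ of the singular fibres are real. The deformation space of $(K,L)$ is smooth, so its real points are Zariski dense. Its general member is a quartic. Hence $(K,L)$ deforms to generic real quartics, as in \cite{KR1,KR2}. Real sections have real limits, and a real limit of multiplicity one comes from a real section. So the number $n$ of real tritangent planes of these quartics satisfies
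\begin{equation}\label{eq:bounds}
\binom r3\ \le\ n\ \le\ \binom r3+\frac{r(24-r)}2+2r(r-1)+3r .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $f(w)$ be a polynomial of degree $12$ with $12$ distinct real roots. For small $|\tau|$, including $\tau=0$, the equation
\[
y^2=x^3+\tau(w^2+1)^4x+f(w)
\]
defines a smooth real elliptic K3 surface. For $\tau\ne0$ it has $24$ nodal fibres. All of them are real if $\tau<0$, and none is real if $\tau>0$. We perturb one surface of each kind to a general one. By \eqref{eq:bounds}, we obtain generic quartics with $n=0$ and with $n\ge2024$. By Nikulin's theorem they lie in one deformation class. So Lemma~\ref{lem:interval} gives all even numbers from $0$ to $2024$.

Next consider the elliptic K3 surface
\[
y^2+\lambda xy+y=x^3,\qquad\lambda=4-w^2,
\]
with discriminant $\lambda^3-27$. It has a split fibre of type $I_{18}$ at infinity, two fibres with a solitary node at $w=\pm1$, and four non-real nodal fibres. Its real part has Euler characteristic $-16$, and the ovals of the fibres over $[-1,1]$ form a sphere. As in Lemma~\ref{lem:top}, the real part is a sphere together with a surface of genus $10$. A small general real deformation as an elliptic surface with section has the same topology and $r\le20$. By \eqref{eq:bounds}, there is a generic quartic with this real part and $n\le2000$.

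This quartic and the one from Theorem~\ref{thm:many} attain the Smith bound and have Euler characteristic $-16$. For both, conjugation therefore splits $H^2$ into even unimodular lattices of signatures $(1,1)$ and $(2,18)$, with the hyperplane class in the second. Primitive vectors of square four in that lattice form a single orbit. By Nikulin's theorem, the two quartics lie in one deformation class. Lemma~\ref{lem:interval} gives all even numbers from $2000$ to $3176$.
\end{proof}

\end{document}
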